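\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\proj}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bW}{\mathbf W}
\newcommand{\bv}{\mathbf v}

\title[A short proof of the Bonatti--Eskin--Wilkinson theorem]
{Invariant measures on projective bundles: a short proof of the
Bonatti--Eskin--Wilkinson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatti, Eskin and Wilkinson showed that, for an irreducible linear cocycle
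over an ergodic action of $SL(2,\R)$, the top Lyapunov subspace carries every
projective lift of the base measure that the upper triangular group preserves.
We derive their theorem, in full generality, from Oseledets' theorem by
Poincar\'e recurrence, Fubini's theorem and the $LU$ factorization of a matrix.
The zero--one law, the density argument and the ergodic theorem for amenable
groups used in the original proof are not needed. The method also applies to
lifts that are invariant only under the horocycle flow.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $G=SL(2,\R)$, and $A$ and $U_+$ are the subgroups formed by the
matrices
\[
a^t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}
\quad\text{and}\quad
u_+^t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad t\in\R .
\]
We put $P=AU_+$, and we write $Q$ for the group of all lower triangular
matrices in $G$, with diagonal entries of either sign.

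Our setting is that of \cite{BEW}. We are given a $G$-action on a separable
metric space $X$, an ergodic $G$-invariant Borel probability measure $\nu$, and
a continuous vector bundle $\bH\to X$ whose fiber $H$ is a real or complex
space of finite positive dimension. The action lifts to an action on $\bH$ by
linear maps $g_*\colon\bH(x)\to\bH(gx)$. We take it to be continuous, although
Borel is enough (Remark~\ref{rem:borel}). The fibers carry continuously varying
norms, and the operator norm $\|g_*\|_x$ of $g_*$ on $\bH(x)$ is assumed to
satisfy
\[
\int_X\sup_{|t|\le1}\log\|a^t_*\|_x\,d\nu(x)<\infty .
\]

The measure $\nu$ is $A$-ergodic, by the Mautner phenomenon. Oseledets' theorem
\cite{Os} therefore provides numbers $\lambda_1>\dots>\lambda_m$, an
$a^1$-invariant Borel set $X_0$ of full measure, and an $a^1$-equivariant Borel
splitting $\bH(x)=\bE_1(x)\oplus\dots\oplus\bE_m(x)$ into nonzero subspaces for
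$x\in X_0$, such that
\begin{equation}\label{eq:oseledets}
\lim_{t\to\pm\infty}\frac1t\log\|a^t_*\bv\|=\lambda_j
\qquad\text{for } 0\ne\bv\in\bE_j(x).
\end{equation}
Put $\bE_{\ge2}=\bE_2\oplus\dots\oplus\bE_m$. For $x\notin X_0$ we set
$\bE_1(x)=\bE_{\ge2}(x)=\{0\}$. Thus $\bE_{\ge2}(x)\ne\bH(x)$ for every
$x\in X$.

\begin{definition}[invariant subbundle]
A measurable subbundle $\bW\subset\bH$ is \emph{invariant} if, for $x$ outside
a $\nu$-null set, $g_*\bW(x)=\bW(gx)$ holds for all $g\in G$.
\end{definition}

\begin{definition}[irreducible]
The action on $\bH$ is \emph{irreducible} with respect to $\nu$ if each
invariant subbundle equals $\{0\}$ almost everywhere or equals $\bH$ almost
everywhere.
\end{definition}

Let $\proj(\bH)$ be the bundle of lines $z=[\bv]$ in the fibers of $\bH$, with
the action $gz=[g_*\bv]$. For a subbundle $\bW$, the set of lines contained in
$\bW$ is denoted by $\proj(\bW)$. The purpose of this note is a short proof of
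the following result.

\begin{theorem}[Bonatti--Eskin--Wilkinson {\cite[Theorem~1.3]{BEW}}]
\label{thm:main}
Assume that the action on $\bH$ is irreducible with respect to $\nu$. Then
every $P$-invariant Borel probability measure $\hat\nu$ on $\proj(\bH)$ that
projects to $\nu$ satisfies
\[
\hat\nu(\proj(\bE_1))=1 .
\]
Equivalently, the conditional measure of $\hat\nu$ over $\nu$-almost every $x$
is supported on $\proj(\bE_1(x))$. If $\dim\bE_1=1$, there is exactly one such
$\hat\nu$.
\end{theorem}

It is stated in \cite{BEW} that the theorem extends to semisimple groups of
rank one. Our proof covers these too (Remark~\ref{rem:rankone}).

For flat bundles of low rank over $G/\Gamma$, with $\Gamma$ a lattice, the
result goes back to Bonatti and G\'omez-Mont \cite{BGM}. The general proof in
\cite{BEW} rests on the \emph{inert flag}, a construction shared with the work
of Eskin and Mirzakhani \cite{EM}; see also \cite[\S5.1]{Qu}. Its relevant
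member consists of the vectors that almost every element of $U_+$ sends into
$\bE_{\ge2}$. In \cite{BEW} this bundle is placed inside $\bE_{\ge2}$ by a
Lusin argument, and is shown to be invariant under three one-parameter
subgroups in turn. A zero--one law along horocycles is then proved by means of
Vitali's covering lemma, and is transferred to $\hat\nu$ through the ergodic
decomposition and the mean ergodic theorem for $P$. Chaika and Khalil
\cite[Appendix~B]{CK} give a short proof in the special case of flat bundles
over $G/\Gamma$ with proximal irreducible monodromy; it uses the ergodic
decomposition and the homogeneity of the base. Al-Saqban and Forni \cite{AF}
have a related construction of an invariant subbundle, by saturating a Lyapunov
bundle along horocycles.

We follow \cite{BEW} in playing irreducibility against an invariant subbundle
built from $\bE_{\ge2}$. We also keep, and reprove, the two elementary steps of
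that paper: our Lemma~\ref{lem:flags} and Claim~\ref{claim:recurrence} are
versions of its Lemma~3.1 and Claim~4.2. The steps listed in the previous
paragraph are all removed by two changes.
\begin{itemize}
\item We define the subbundle using almost every element of $G$, rather than of
$U_+$. It is then invariant and proper by its very definition.
\item We discard the part of $\hat\nu$ on $\proj(\bE_1)$ and move the remaining
measure as a whole, rather than following individual horocycles. This measure
is fixed by $U_+$ and lives on a set fixed by $Q$. Since $QU_+$ has full Haar
measure, almost every element of $G$ keeps it on that set. So there is no
statement about positive measure to be upgraded by a zero--one law.
\end{itemize}
The triangular factorization also appears in \cite[Lemma~3.6]{BEW}, where it
serves to prove invariance of the inert flag.

Sections~\ref{sec:construction} and~\ref{sec:proof} contain the entire proof of
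Theorem~\ref{thm:main}. Sections~\ref{sec:application} and~\ref{sec:horocycle}
give a complement on which it does not depend.

\section{An application to the horocycle flow}\label{sec:application}

With a few more lines, the same subbundle lets one drop the invariance of
$\hat\nu$ under $A$.

\begin{theorem}\label{thm:horocycle}
Theorem~\ref{thm:main} remains true with $U_+$ in place of $P$.
\end{theorem}

For flat bundles over $G/\Gamma$ with $\dim\bE_1=1$, this is
\cite[Theorem~2.3]{BEW}, which gives the unique ergodicity of foliated
horocycle flows. It is deduced there from Theorem~\ref{thm:main} by an
averaging procedure from \cite{BGM}. For flat bundles satisfying a growth
bound, Chaika and Khalil \cite[Theorem~1.8]{CK} prove, without irreducibility,
that every $U_+$-invariant lift of Haar measure is $P$-invariant.

\section{Construction of an invariant subbundle}\label{sec:construction}

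\subsection{Lyapunov subspaces and the triangular groups}

For $x\in X_0$ and $\bv\in\bH(x)$, consider the forward and backward growth
rates
\[
\chi_\pm(\bv)=\lim_{n\to+\infty}\frac1n\log\|a^{\pm n}_*\bv\| ,
\qquad \chi_\pm(0)=-\infty .
\]
By \eqref{eq:oseledets} these limits exist, and $\chi_\pm(\bv)$ is the largest
of the numbers $\pm\lambda_j$ for which $\bv$ has a nonzero component in
$\bE_j(x)$. Hence
\begin{equation}\label{eq:rates}
\bE_{\ge2}(x)=\{\bv:\chi_+(\bv)<\lambda_1\},\qquad
\bE_1(x)=\{\bv:\chi_-(\bv)\le-\lambda_1\}.
\end{equation}

\begin{lemma}\label{lem:flags}
Fix $q\in Q$ and $p\in P$. Then for $\nu$-almost every $x$,
\[
q_*\bE_{\ge2}(x)=\bE_{\ge2}(qx)\qquad\text{and}\qquad p_*\bE_1(x)=\bE_1(px).
\]
\end{lemma}

\begin{proof}
The sequence $q_n=a^nqa^{-n}$ converges in $G$ as $n\to+\infty$. So the
functions $f_n(x)=\frac1n\log^+\|(q_n)_*\|_x$ tend to $0$ pointwise, and hence
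in measure. As $a^n$ preserves $\nu$, the functions $f_n\circ a^n$ also tend to
$0$ in measure, and hence almost everywhere along a subsequence. Since
$a^nq=q_na^n$,
\[
\frac1n\log\|a^n_*q_*\bv\|\le f_n(a^nx)+\frac1n\log\|a^n_*\bv\|
\qquad\text{for }\bv\in\bH(x).
\]
Passing to the limit along the subsequence gives
$\chi_+(q_*\bv)\le\chi_+(\bv)$ for almost every $x$ and all $\bv\in\bH(x)$.
The same holds for $q^{-1}$, so $\chi_+(q_*\bv)=\chi_+(\bv)$. The sequence
$a^{-n}pa^n$ converges too, so reversing time gives
$\chi_-(p_*\bv)=\chi_-(\bv)$. Now apply \eqref{eq:rates}.
\end{proof}

\subsection{Vectors that are slow in almost every direction}

Fix a probability measure $\theta$ on $G$ equivalent to Haar measure. For every
$x\in X$, define the linear subspace
\[
\bF(x)=\{\bv\in\bH(x): g_*\bv\in\bE_{\ge2}(gx)
\text{ for $\theta$-almost every } g\in G\}.
\]

\begin{proposition}\label{prop:F}
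If the action on $\bH$ is irreducible with respect to $\nu$, then
$\bF(x)=\{0\}$ for $\nu$-almost every $x$.
\end{proposition}

\begin{proof}
It suffices to check that $\bF$ is invariant, proper and measurable.

Right translations preserve the $\theta$-null sets, so $h_*\bF(x)=\bF(hx)$ for
all $h\in G$ and all $x\in X$.

If $\bF(x)$ contained a basis of $\bH(x)$, almost every $g$ would send this
basis into the proper subspace $\bE_{\ge2}(gx)$. This is impossible, since
$g_*$ is invertible. So $\bF(x)\ne\bH(x)$ for all $x$.

Finally, choose a Borel trivialization $\bH\cong X\times H$ and an inner
product on $H$. Let $L(g,x)\in\operatorname{End}(H)$ be the map
$g_*|_{\bH(x)}$ followed by the orthogonal projection onto
$\bE_{\ge2}(gx)^\perp$. Then $\bF(x)$ is the kernel of the positive
semidefinite operator
\[
\int_G\frac{L(g,x)^*L(g,x)}{1+\|L(g,x)\|^2}\,d\theta(g),
\]
which is a Borel function of $x$. So $\bF$ is Borel, and by ergodicity its
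dimension is constant almost everywhere.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\mu$ be the restriction of $\hat\nu$ to
$\proj(\bH)\setminus\proj(\bE_1)$. We must show that $\mu=0$. Sets lying over
$\nu$-null sets are $\hat\nu$-null. So by Lemma~\ref{lem:flags}, each $p\in P$
preserves $\proj(\bE_1)$ and each $q\in Q$ preserves $\proj(\bE_{\ge2})$, up to
$\hat\nu$-null sets. In particular, $\mu$ is $P$-invariant.

\begin{claim}\label{claim:recurrence}
$\mu$-almost every $z$ lies in $\proj(\bE_{\ge2})$.
\end{claim}

\begin{proof}
Over $X_0$, a line outside $\proj(\bE_1)\cup\proj(\bE_{\ge2})$ has the form
$z=[\bv_1+\bv']$, with $\bv_1\in\bE_1(x)$ and $\bv'\in\bE_{\ge2}(x)$ both
nonzero. For such lines put $r(z)=\|\bv'\|/\|\bv_1\|>0$. By \eqref{eq:rates},
$r(a^nz)\to0$ as $n\to+\infty$. So no point of $\{r\ge1/k\}$ returns to this
set infinitely often under $a^1$. By Poincar\'e recurrence the set is
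$\mu$-null, for every $k\ge1$.
\end{proof}

\begin{claim}\label{claim:F}
$\mu$-almost every $z$ lies in $\proj(\bF)$.
\end{claim}

\begin{proof}
Almost every $g\in G$ has a nonzero upper left entry, and so factors as
\begin{equation}\label{eq:LU}
g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
=\begin{pmatrix}\alpha&0\\ \gamma&1/\alpha\end{pmatrix}
\begin{pmatrix}1&\beta/\alpha\\0&1\end{pmatrix}=qu,
\qquad q\in Q,\ u\in U_+ .
\end{equation}
Fix such a $g$. As $u$ preserves $\mu$, Claim~\ref{claim:recurrence} gives
$uz\in\proj(\bE_{\ge2})$ for $\mu$-almost every $z$. As $q$ preserves
$\proj(\bE_{\ge2})$ up to a null set, $gz=quz\in\proj(\bE_{\ge2})$ for
$\mu$-almost every $z$. By Fubini's theorem, $\mu$-almost every $z$ satisfies
$gz\in\proj(\bE_{\ge2})$ for $\theta$-almost every $g$. This says exactly that
$z\in\proj(\bF)$.
\end{proof}

By Proposition~\ref{prop:F}, the set $\proj(\bF)$ lies over a $\nu$-null set.
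Hence $\mu=0$, that is, $\hat\nu(\proj(\bE_1))=1$.

If $\dim\bE_1=1$, it follows that $\hat\nu$ is the image of $\nu$ under the
section $x\mapsto\bE_1(x)$ of $\proj(\bH)$. Conversely, this image is
$P$-invariant by Lemma~\ref{lem:flags}. \qed

\begin{remark}[Borel actions]\label{rem:borel}
Continuity of the action was used only to see that $f_n\to0$ in measure in
Lemma~\ref{lem:flags}. This also holds for jointly Borel actions. Given
$\epsilon>0$, let $B_R$ be the set of $g\in G$ such that
$\nu\{x:\|(g^{\pm1})_*\|_x>R\}<\epsilon$ for both signs. These symmetric Borel
sets increase to $G$. For large $R$, then, $B_R$ contains
$q_\infty=\lim q_n$ and has positive Haar measure, so that $B_RB_R$ is a
neighborhood of the identity by the Steinhaus--Weil theorem. For large $n$ we
get $q_n\in B_RB_RB_R$, and hence $\nu\{x:\|(q_n)_*\|_x>R^3\}<3\epsilon$.
\end{remark}

\begin{remark}[rank one]\label{rem:rankone}
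Let $G$ be a connected semisimple Lie group of real rank one, with opposite
minimal parabolic subgroups $P=MAU_+$ and $Q=MAU_-$, where $A=\{a^t\}$ expands
$U_+$. The sequences $a^nqa^{-n}$ and $a^{-n}pa^n$ converge for $q\in Q$ and
$p\in P$, and $QU_+$ is the open Bruhat cell, which has full Haar measure.
Nothing else about the group was used, so the proof is unchanged. (If $G$ has
compact factors, $A$ need not be ergodic. The exponents and their
multiplicities are still constant, because the proof of Lemma~\ref{lem:flags}
shows that they are invariant under $P$ and $Q$.)
\end{remark}

\section{Proof of Theorem~\ref{thm:horocycle}}\label{sec:horocycle}

Suppose now that $\hat\nu$ is only $U_+$-invariant, and define $\mu$ as before.
Again it suffices to show that $\mu=0$. By Lemma~\ref{lem:flags}, $\mu$ is
$U_+$-invariant. Its images $\mu_n$ under $a^{-n}$ are then $U_+$-invariant,
have the same mass as $\mu$, and project to measures bounded by $\nu$. For
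$0\ne\bv\in\bH(x)$, let
\[
\phi([\bv])=\frac{\operatorname{dist}(\bv,\bE_{\ge2}(x))}{\|\bv\|}\in[0,1],
\qquad
\Phi(z)=\int_G\phi(gz)\,d\theta(g).
\]
By \eqref{eq:rates}, $\phi(a^{-n}z)\to0$ for each $z\notin\proj(\bE_1)$ over
$X_0$. Hence $\int\phi\,d\mu_n\to0$.

Let $g=qu$ be as in \eqref{eq:LU}, and put $C(x)=\|q_*\|_x\|q_*^{-1}\|_{qx}$.
Lemma~\ref{lem:flags} gives $\phi(qz)\le C(x)\phi(z)$ for all $z$ over almost
every $x$. So for every $R>0$,
\[
\int\phi(gz)\,d\mu_n(z)=\int\phi(qz)\,d\mu_n(z)
\le\nu\{C>R\}+R\int\phi\,d\mu_n .
\]
The left side therefore tends to $0$. Integrating over $g$, we obtain
$\int\Phi\,d\mu_n\to0$ by dominated convergence.

The function $\Phi$ is continuous on each fiber of $\proj(\bH)$ and vanishes
only on $\proj(\bF)$. The fibers are compact, so by Proposition~\ref{prop:F}
the minimum $c(x)$ of $\Phi$ over $x$ is positive almost everywhere. It is a
Borel function, being the infimum along a countable dense family of Borel
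sections. For every $\epsilon>0$,
\[
\mu(\proj(\bH))=\mu_n(\proj(\bH))
\le\nu\{c<\epsilon\}+\frac1\epsilon\int\Phi\,d\mu_n .
\]
Letting $n\to\infty$ and then $\epsilon\to0$ gives $\mu=0$. \qed

\end{document}
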